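\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Wave equations on manifolds up to the Strauss exponent]{Nonexistence of global solutions to semilinear wave equations on manifolds up to the Strauss exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small, compactly supported solutions of $u_{tt}-\Delta u=|u|^\sigma$ on complete weighted Riemannian manifolds. From an upper bound on the Laplacian of the distance alone we derive an integral criterion for the nonexistence of global solutions, together with an estimate of the lifespan. It follows that the blow-up half of the Strauss conjecture, critical case included, holds on every manifold with nonnegative Ricci curvature and on every asymptotically Euclidean manifold, with no symmetry assumption and for any polynomial rate of decay of the metric. The range of exponents is optimal in both classes.
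\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the nonexistence of global solutions to the problem
\begin{equation}\label{e:main}
\begin{cases}
u_{tt}-\Delta u\geq |u|^\sigma & \text{in } M\times(0,T),\\
u=\eps u_0,\quad u_t=\eps u_1 & \text{in } M\times\{0\},
\end{cases}
\end{equation}
and in particular to the corresponding equation. Here $M$ is a complete weighted Riemannian manifold with Laplacian $\Delta$, $\sigma>1$, the data $u_0,u_1$ are nonnegative and compactly supported, and $\eps>0$ is arbitrarily small. Solutions may change sign, and their support travels with speed at most one.

For the equation in $\R^n$, $n\geq2$, the threshold was predicted by Strauss \cite{St}, after the work of John \cite{J} for $n=3$. For $N>1$ let
\[
\gamma(N,\sigma):=2+(N+1)\sigma-(N-1)\sigma^2,
\]
and let $\sigma_S(N)$ be the positive root of $\gamma(N,\cdot)$. It is now known that
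\begin{enumerate}[a)]
\item if $1<\sigma\leq\sigma_S(n)$, nontrivial nonnegative data never give a global solution (see \cite{J,Gl1,Si} for $\sigma<\sigma_S(n)$, and \cite{Sc,YZ,Z2} for $\sigma=\sigma_S(n)$);
\item if $\sigma_S(n)<\sigma\leq\frac{n+3}{n-1}$, smooth compactly supported data give a global solution when $\eps$ is small (see \cite{J,Gl2,GLS}).
\end{enumerate}
Upper bounds for the lifespan can be found in \cite{TW,ISW} and in the papers quoted there.

Much less is known about a) on manifolds. Under a lower bound on the Ricci curvature and a volume growth condition, nonexistence was proved in \cite{MPSq} by a test function argument that needs no condition on the support. When $\Ric\geq0$ and the volume growth is Euclidean, that argument stops at the exponent $\frac{n+1}{n-1}$ of Kato \cite{K}, which is smaller than $\sigma_S(n)$.

\medskip

Asymptotically Euclidean manifolds have received particular attention. For $n=3,4$, global existence above $\sigma_S(n)$ is known for large classes of nontrapping metrics that approach the flat one at a polynomial rate (see \cite{SW,WYu,MW}). The blow-up results are more restrictive. Wakasa and Yordanov \cite{WY} reached $\sigma_S(n)$ for exponentially decaying perturbations of the flat Laplacian. Liu and Wang \cite{LW1} treated exponentially decaying perturbations of spherically symmetric long-range metrics. Both proofs rest on precise estimates for positive solutions of $\Delta\phi=\lambda^2\phi$. To our knowledge, a) has remained open for general nonradial metrics with polynomial decay, and for general manifolds with $\Ric\geq0$.

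\medskip

We settle both cases. Our starting point is an idea used by Monticelli, Punzo and Somaglia \cite{MPS1} for nonnegative solutions of parabolic inequalities on graphs. An \emph{upper} bound on the Laplacian of the distance $r$ controls $-\Delta h(r)$ from above for every nonincreasing profile $h$. Together with a power of a cut-off and Young's inequality, this yields a priori estimates. We prove that if $\Delta r\leq b(r)$, where $b$ is nonincreasing and $0\leq b(s)\leq \Lambda/s$, then \eqref{e:main} has no global solution as soon as
\begin{equation}\label{e:crit}
\int^{\infty}s^{\sigma}A(s)^{-\frac{\sigma(\sigma-1)}2}\,ds=\infty,\qquad\text{where } A(s)=\exp\int^s b
\end{equation}
(see Theorem \ref{teo1} and its corollaries). For $b(s)=\frac{n-1}{s}$ this is exactly the condition $\sigma\leq\sigma_S(n)$.

A one-sided bound is normally of no use for solutions that change sign. Indeed, for waves on graphs a two-sided bound is assumed in \cite{MPS2} in that case. We get around this by observing that a truncated Laplace transform of $u$ in time is positive, up to a small error. The one-sided bound then estimates this transform from below at almost every point, and Hardy's inequality in time converts the estimate into a lower bound for the source term.

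Exponential weights in time were used for this problem in \cite{YZ}, and a whole family of them in \cite{WY}. Our lower bound for the resolvent is in the spirit of the heat kernel comparison of Cheeger and Yau \cite{CY}. The recursion at the end of the proof is a dyadic form of the one behind John's argument \cite{J}. Unlike these works on wave equations, we use neither a representation formula nor asymptotics of eigenfunctions.

\medskip

Section \ref{mr} fixes the setting and contains the statements, which are proved in Section \ref{proofs}. Examples, and the question of optimality, are discussed in Section \ref{ex}. In Section \ref{der} we add a short treatment of the nonlinearity $|u_t|^\sigma$.

\section{Assumptions and main results}\label{mr}

\subsection{The geometric setting}
Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold without boundary, of dimension $n\geq2$. We equip it with the measure $d\mu=e^{-f}d\mathrm{vol}_g$, where $f\in C^\infty(M)$. We fix a nonempty compact set $K\subset M$, usually a point, and write
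\[
r(x):=\operatorname{dist}(x,K),\qquad B_R:=\{x\in M: r(x)<R\}.
\]
The function $r$ is Lipschitz, $|\nabla r|=1$ a.e.\ in $M\setminus K$, and each $B_R$ is relatively compact. The characteristic function of a set $E$ is $\one_E$, and $\sigma':=\frac{\sigma}{\sigma-1}$.

\subsection{The weighted Laplacian and its resolvent}
Let $\Delta:=\Delta_g-\langle\nabla f,\nabla\,\cdot\,\rangle$. For a locally Lipschitz function $h$, we say that $\Delta h\leq F$ \emph{weakly} in an open set $\Omega$ if
\[
-\int_M\langle\nabla h,\nabla\varphi\rangle\,d\mu\leq\int_M F\varphi\,d\mu
\]
for every nonnegative Lipschitz function $\varphi$ with compact support in $\Omega$.

The heat semigroup $P_t$ of $\Delta$ has a smooth, symmetric, strictly positive kernel, and $P_t1\leq1$. For $w>0$ and measurable $\xi\geq0$ we set
\[
G_w\xi:=\int_0^\infty e^{-s}P_{w^2s}\xi\,ds .
\]
We use the following standard facts (see \cite{Gr}).
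\begin{itemize}
\item The operator $G_w$ is symmetric and order preserving, and $\int_MG_w\xi\,d\mu\leq\int_M\xi\,d\mu$.
\item If $\xi\in L^2(M,\mu)$, then $\psi=G_w\xi$ belongs to $W^{1,2}(M,\mu)$ and solves $\psi-w^2\Delta\psi=\xi$. If $\xi\in C_c^\infty(M)$, then $\psi$ is smooth.
\end{itemize}
Restricting the integral that defines $G_w$ to $s\geq1$, we also see that
\begin{equation}\label{e:GP}
G_w\xi\geq e^{-1}G_w(P_{w^2}\xi).
\end{equation}

\subsection{Main results}

Our standing hypothesis is that there are $R_0\geq1$, $\Lambda>0$ and $b\in C^1([R_0,\infty))$ such that
\begin{equation}\label{e:H}
\begin{aligned}
\text{(i)}\ \ & b'(s)\leq0 \ \text{ and }\ 0\leq b(s)\leq\Lambda/s\ \text{ for all } s\geq R_0;\\
\text{(ii)}\ \ & \Delta r\leq b(r)\ \text{ weakly in } \{r>R_0\};\\
\text{(iii)}\ \ & u_0,u_1\in L^1(M,\mu) \text{ are nonnegative, vanish outside } B_{R_0}, \text{ and } u_0+u_1\not\equiv0.
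\end{aligned}
\end{equation}
We define
\[
A(s):=\exp\Big(\int_{R_0}^s b(z)\,dz\Big),\qquad s\geq R_0 .
\]

\begin{remark}
The function $A$ is nondecreasing, $A(R_0)=1$, and $A(2s)\leq2^\Lambda A(s)$. Increasing $R_0$ preserves \eqref{e:H} and multiplies $A$ by a constant, so any compact support is allowed in (iii). If $M$ is rotationally symmetric and $\Delta r=b(r)$, then $A(s)$ is proportional to the area of $\partial B_s$.
\end{remark}

\begin{definition}\label{d:sol}
Let $0<T\leq\infty$. A function $u\in L^\sigma_{\rm loc}(M\times[0,T))$ is a \emph{very weak solution} of \eqref{e:main} if
\begin{equation}\label{e:supp}
u=0\quad\text{a.e.\ in }\{(x,t): r(x)>t+R_0\}
\end{equation}
and, for every nonnegative $\varphi\in C_c^\infty(M\times[0,T))$,
\begin{equation}\label{e:weak}
\int_0^T\!\!\int_M|u|^\sigma\varphi\,d\mu\,dt+\eps\int_M\big(u_1\varphi(\cdot,0)-u_0\varphi_t(\cdot,0)\big)d\mu
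\leq\int_0^T\!\!\int_Mu\,(\varphi_{tt}-\Delta\varphi)\,d\mu\,dt .
\end{equation}
The solution is \emph{global} if $T=\infty$. We write $T_\eps$ for the supremum of the times $T$ for which a very weak solution exists.
\end{definition}

\begin{remark}\label{r:test}
Condition \eqref{e:supp} is the finite speed of propagation, and classical solutions of the equation satisfy it. Because of \eqref{e:supp}, inequality \eqref{e:weak} holds for every smooth $\varphi\geq0$ that vanishes for $t$ near $T$, whatever its support in space.
\end{remark}

\begin{theorem}\label{teo1}
Assume \eqref{e:H} and let $\sigma>1$. There is a constant $C>0$, independent of $\eps>0$ and of $T\in[8R_0,\infty)$, such that if \eqref{e:main} has a very weak solution, then
\begin{equation}\label{e:life}
\int_{R_0}^Ts^\sigma A(s)^{-\frac{\sigma(\sigma-1)}2}\,ds\leq C\eps^{-\sigma(\sigma-1)} .
\end{equation}
In particular, if \eqref{e:crit} holds, then for every $\eps>0$ there is no global very weak solution.
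\end{theorem}

The following three special cases give the results announced in the Introduction.

\begin{corollary}\label{cor1}
Assume \eqref{e:H} with $b(s)=\frac{N-1}s+k(s)$, where $N>1$ and $k\geq0$ is integrable on $[R_0,\infty)$. Let $1<\sigma\leq\sigma_S(N)$. Then $T_\eps<\infty$ for every $\eps>0$, and for $0<\eps\leq1$
\begin{equation}\label{e:life2}
T_\eps\leq
\begin{cases}
C\eps^{-\frac{2\sigma(\sigma-1)}{\gamma(N,\sigma)}} & \text{if } \sigma<\sigma_S(N),\\[1mm]
\exp\big(C\eps^{-\sigma(\sigma-1)}\big) & \text{if } \sigma=\sigma_S(N).
\end{cases}
\end{equation}
\end{corollary}

\begin{corollary}\label{cor2}
Let $f\equiv0$ and $K=\{x_0\}$, and let the data satisfy \eqref{e:H}--{\rm(iii)} for some $R_0\geq1$. Suppose that $\Ric\geq0$ or, more generally, that
\[
\Ric\geq-(n-1)\kappa(r)\,g,\qquad\text{with } 0\leq\kappa\in C([0,\infty)),\quad\int_0^\infty s\,\kappa(s)\,ds<\infty .
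\]
Then the conclusions of Corollary \ref{cor1} hold with $N=n$, for all $1<\sigma\leq\sigma_S(n)$.
\end{corollary}

We call $M$ \emph{asymptotically Euclidean} if, outside a compact set, it is a finite union of ends diffeomorphic to the exterior of a ball of $\R^n$, on each of which
\begin{equation}\label{e:AE}
|\partial^\alpha(g_{ij}-\delta_{ij})|\leq C|x|^{-\tau-|\alpha|}\qquad\text{for } |\alpha|\leq2 \text{ and some } \tau>0 .
\end{equation}

\begin{corollary}\label{cor3}
Let $M$ be asymptotically Euclidean, $f\equiv0$ and $K=\{x_0\}$, and let the data satisfy \eqref{e:H}--{\rm(iii)} for some $R_0\geq1$. Then the conclusions of Corollary \ref{cor1} hold with $N=n$, for all $1<\sigma\leq\sigma_S(n)$.
\end{corollary}

Corollary \ref{cor2} requires no lower bound on the volume of balls. Corollary \ref{cor3} allows long-range metrics, trapped geodesics and several ends.

\section{Proofs of the main results}\label{proofs}

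Below, $c$ and $C$ are positive constants that may depend on $(M,g,\mu)$, $\sigma$ and the objects in \eqref{e:H}. They do not depend on $u$, $\eps$, $T$, or on the radii and indices introduced in the proof.

\begin{proof}[Proof of Theorem \ref{teo1}]
Let $u$ be a very weak solution, with $8R_0\leq T<\infty$. Take a smooth $\eta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. Fix an integer $\ell\geq2\sigma'$ and put $\chi(t):=\eta(t/T)^\ell$. Since $\ell-2\geq\ell/\sigma$,
\begin{equation}\label{e:chi}
T|\chi'|+T^2|\chi''|\leq C\chi^{1/\sigma}\one_{[T/2,T]} .
\end{equation}
Let $w_j:=2^jR_0$, and let $J_*\geq0$ be the largest integer with $8w_{J_*}\leq T$. For $0\leq j\leq J_*$ define
\[
U_j(x):=\int_0^Te^{-t/w_j}\chi(t)u(x,t)\,dt,\qquad
F_j(x):=\int_0^Te^{-t/w_j}\chi(t)|u(x,t)|^\sigma dt .
\]
By \eqref{e:supp}, both functions belong to $L^1(M,\mu)$. In particular, the numbers
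\[
m_j:=\operatorname*{ess\,inf}_{B_{2w_j}}F_j
\]
are finite. The proof rests on three estimates.
\begin{enumerate}[(I)]
\item If $R_0\leq w\leq R$, then
\[
G_w\one_{B_{2w}}\geq c\,e^{-r/w}\Big(\frac{A(w)}{A(R)}\Big)^{1/2}\qquad\text{a.e.\ in } B_{2R}.
\]
\item If $0\leq j\leq J_*$, then
\[
U_j\geq w_j^2\,G_{w_j}\Big(\eps u_1+\frac{\eps u_0}{w_j}+\frac{F_j}2\Big)-Cw_j^{3-2\sigma'}e^{-T/(2w_j)}\qquad\text{a.e.\ in } M.
\]
\item If $0\leq J\leq J_*$, then
\[
\sum_{j=0}^Jw_j^{1-\sigma}\big(e^{r/w_j}|U_j|\big)^\sigma\leq CF_J\qquad\text{a.e.\ in } B_{2w_J}.
\]
\end{enumerate}

\medskip

\emph{Proof of} (I). This is the only step that uses \eqref{e:H}--(ii). Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[0,\frac32]$ and $\vartheta=1$ on $[2,\infty)$. For $s\geq w$ set
\[
\zeta(s):=\frac1w+\frac{b(s)}2+\frac{w\,b(s)^2}8,\qquad z(s):=\vartheta(s/w)\,\zeta(s),
\]
and let $z=0$ on $[0,w]$. Define
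\[
h(s):=\exp\Big(-\int_0^sz\Big).
\]
Then $h\in C^2([0,\infty))$ is nonincreasing, equals $1$ on $[0,3w/2]$, and tends to $0$ at infinity.

Let $\varphi\geq0$ be Lipschitz with compact support in $M$. The function $-h'(r)\varphi$ is nonnegative, Lipschitz and compactly supported in $\{r>R_0\}$. Using it in \eqref{e:H}--(ii), and recalling that $|\nabla r|=1$ there, we find
\[
\int_M\langle\nabla h(r),\nabla\varphi\rangle\,d\mu\leq-\int_{\{r>w\}}(h''+bh')(r)\,\varphi\,d\mu .
\]
Moreover $h''+bh'=(z^2-bz-z')h$. The function $\zeta$ is nonincreasing, because $b$ is nonnegative and nonincreasing. Hence on $[2w,\infty)$, where $z=\zeta$,
\[
z^2-bz-z'\geq\Big(\zeta-\frac b2\Big)^2-\frac{b^2}4=\Big(\frac1w+\frac{wb^2}8\Big)^2-\frac{b^2}4\geq\frac1{w^2}.
\]
On $[w,2w]$ we have $b\leq\Lambda/w$ and $\zeta\leq C/w$, so that $z'+bz\leq C/w^2$. Since $0<h\leq1$, we conclude that
\begin{equation}\label{e:barrier}
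h(r)-w^2\Delta h(r)\leq C_0\one_{B_{2w}}\qquad\text{weakly in } M,
\end{equation}
with $C_0$ independent of $w$.

Let $\psi:=C_0G_w\one_{B_{2w}}\geq0$ and $\delta>0$. The function $\varphi:=(h(r)-\psi-\delta)_+$ belongs to $W^{1,2}(M,\mu)$ and has compact support. By density, it is admissible in \eqref{e:barrier}. Subtracting the equation for $\psi$, we get
\[
\int_M(h(r)-\psi)\,\varphi\,d\mu+w^2\int_M|\nabla\varphi|^2d\mu\leq0 .
\]
Since $(h(r)-\psi)\varphi\geq\varphi^2$, this forces $\varphi=0$. Letting $\delta\to0$, we obtain $\psi\geq h(r)$ a.e.

Finally, $z\leq\zeta$ and $\int_w^\infty b^2\leq\Lambda^2/w$. Therefore
\begin{equation}\label{e:hlow}
h(s)\geq e^{-\Lambda^2/8}\,e^{-s/w}\Big(\frac{A(w)}{A(\max\{s,w\})}\Big)^{1/2}\qquad\text{for all } s\geq0 .
\end{equation}
For $s\leq2R$ we have $A(\max\{s,w\})\leq2^\Lambda A(R)$, and (I) follows.

\medskip

\emph{Proof of} (II). Write $w=w_j$. Let $0\leq\xi\in C_c^\infty(M)$ and $\psi:=G_w\xi$. By Remark \ref{r:test}, we may use $\varphi(x,t):=e^{-t/w}\chi(t)\psi(x)$ in \eqref{e:weak}. This function satisfies $\varphi(\cdot,0)=\psi$, $\varphi_t(\cdot,0)=-\psi/w$ and
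\[
\varphi_{tt}-\Delta\varphi=e^{-t/w}\Big(\frac{\chi\,\xi}{w^2}+\Big(\chi''-\frac{2\chi'}w\Big)\psi\Big).
\]
Thus
\begin{equation}\label{e:tested}
\int_M\Big(F_j+\eps u_1+\frac{\eps u_0}w\Big)\psi\,d\mu\leq\frac1{w^2}\int_MU_j\,\xi\,d\mu+\int_M\psi\int_0^Te^{-t/w}\Big|\chi''-\frac{2\chi'}w\Big|\,|u|\,dt\,d\mu .
\end{equation}
Since $w\leq T$, estimate \eqref{e:chi} and Young's inequality give
\[
\Big|\chi''-\frac{2\chi'}w\Big|\,|u|\leq\frac C{w^2}\,\chi^{1/\sigma}|u|\,\one_{[T/2,T]}\leq\frac12\chi|u|^\sigma+Cw^{-2\sigma'}\one_{[T/2,T]} .
\]
As $\int_M\psi\,d\mu\leq\int_M\xi\,d\mu$, the last term in \eqref{e:tested} is at most
\[
\frac12\int_MF_j\,\psi\,d\mu+Cw^{1-2\sigma'}e^{-T/(2w)}\int_M\xi\,d\mu .
\]
The first of these two terms is finite and can be absorbed in the left-hand side of \eqref{e:tested}. By the symmetry of $G_w$, we arrive at
\[
\int_M\xi\,G_w\Big(\eps u_1+\frac{\eps u_0}w+\frac{F_j}2\Big)d\mu\leq\int_M\xi\Big(\frac{U_j}{w^2}+Cw^{1-2\sigma'}e^{-T/(2w)}\Big)d\mu .
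\]
Since $\xi\geq0$ is arbitrary, (II) is proved.

\medskip

\emph{Proof of} (III). Put $t_x:=(r(x)-R_0)_+$. For a.e.\ $x\in B_{2w_J}$ we have $F_J(x)<\infty$ and, by \eqref{e:supp}, $u(x,t)=0$ for a.e.\ $t<t_x$. Fix such a point and define
\[
\omega(s):=e^{-s/(\sigma w_J)}\,\chi(t_x+s)^{1/\sigma}\,|u(x,t_x+s)|,\qquad s>0,
\]
with $\omega(s)=0$ if $t_x+s\geq T$. Since $t_x\leq2w_J$,
\begin{equation}\label{e:omega}
\int_0^\infty\omega^\sigma ds=e^{t_x/w_J}F_J(x)\leq e^2F_J(x).
\end{equation}
Consider the nondecreasing function
\[
L(w):=\int_0^\infty e^{-s/(\sigma'w)}\omega(s)\,ds,\qquad w>0 .
\]
For $j\leq J$ we have $r(x)-t_x\leq R_0\leq w_j$ and $\frac1{w_j}\geq\frac1{\sigma w_J}+\frac1{\sigma'w_j}$. Also $\chi\leq\chi^{1/\sigma}$. It follows that
\[
e^{r(x)/w_j}|U_j(x)|\leq e\,L(w_j).
\]
We now use Hardy's inequality for the Laplace transform. Namely, from the identity $L(w)/w=\int_0^\infty e^{-y/\sigma'}\omega(wy)\,dy$ and Minkowski's inequality we get
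\[
\Big(\int_0^\infty\Big(\frac{L(w)}w\Big)^\sigma dw\Big)^{1/\sigma}\leq\Big(\int_0^\infty e^{-y/\sigma'}y^{-1/\sigma}dy\Big)\Big(\int_0^\infty\omega^\sigma ds\Big)^{1/\sigma}.
\]
By monotonicity, $w_j^{1-\sigma}L(w_j)^\sigma\leq2^\sigma\int_{w_j}^{2w_j}(L(w)/w)^\sigma dw$. Summing over $j$ and using \eqref{e:omega}, we obtain (III).

\medskip

Next we combine the three estimates. Let $0\leq j\leq J\leq J_*$. By definition, $F_j\geq m_j\one_{B_{2w_j}}$ a.e. The heat kernel is positive and continuous, so \eqref{e:H}--(iii) and \eqref{e:GP} imply
\[
G_{w_0}\Big(u_1+\frac{u_0}{w_0}\Big)\geq e^{-1}G_{w_0}P_{w_0^2}\Big(u_1+\frac{u_0}{w_0}\Big)\geq c\,G_{w_0}\one_{B_{2w_0}} .
\]
Put $\eps_0:=\eps$, and $\eps_j:=0$ for $j\geq1$. We multiply (II) by $e^{r/w_j}$ and apply (I) with $w=w_j$ and $R=w_J$. Since $r\leq2w_J\leq T/4$ in $B_{2w_J}$, we find that a.e.\ in this set
\begin{equation}\label{e:point}
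w_j^2(\eps_j+m_j)\Big(\frac{A(w_j)}{A(w_J)}\Big)^{1/2}\leq Ce^{r/w_j}|U_j|+Cw_j^{3-2\sigma'}e^{-T/(4w_j)} .
\end{equation}
We raise \eqref{e:point} to the power $\sigma$, multiply it by $w_j^{1-\sigma}$ and sum over $j\leq J$. Because $\sigma\sigma'=\sigma+\sigma'$, the last term contributes at most
\[
C\sum_{j=0}^Jw_j^{1-2\sigma'}e^{-T/(4w_j)}\leq C\sum_{j=0}^Jw_j^{1-2\sigma'}\Big(\frac{w_j}T\Big)^{2\sigma'}\leq CT^{1-2\sigma'}.
\]
Set $a_j:=A(w_j)^{\sigma/2}$, so that $a_0=1$. Using (III) and then taking the essential infimum over $B_{2w_J}$, we deduce that
\[
\frac1{a_J}\Big(\eps^\sigma+\sum_{j=0}^Jw_j^{1+\sigma}a_j\,m_j^\sigma\Big)\leq C_1\big(m_J+T^{1-2\sigma'}\big).
\]
In terms of
\[
y_j:=a_jm_j,\qquad q_j:=w_j^{1+\sigma}a_j^{1-\sigma},\qquad Y_J:=\eps^\sigma+\sum_{j=0}^Jq_jy_j^\sigma,\qquad Y_{-1}:=\eps^\sigma,
\]
this reads
\begin{equation}\label{e:rec}
Y_J\leq C_1y_J+C_1a_JT^{1-2\sigma'}\qquad\text{for } 0\leq J\leq J_* .
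\end{equation}

\smallskip

\emph{Claim}: $\sum_{J=0}^{J_*}q_J\leq C\eps^{-\sigma(\sigma-1)}$.

\smallskip

Let $\mathcal I$ be the set of indices $0\leq J\leq J_*$ for which $C_1a_JT^{1-2\sigma'}\leq\eps^\sigma/2$. If $J\in\mathcal I$, then \eqref{e:rec} and $Y_J\geq\eps^\sigma$ give $Y_J\leq2C_1y_J$. Consequently
\[
Y_{J-1}^{1-\sigma}-Y_J^{1-\sigma}\geq(\sigma-1)\frac{Y_J-Y_{J-1}}{Y_J^\sigma}=(\sigma-1)\,q_J\Big(\frac{y_J}{Y_J}\Big)^\sigma\geq c\,q_J .
\]
The left-hand side is nonnegative for every $J$, and its sum over $0\leq J\leq J_*$ is at most $Y_{-1}^{1-\sigma}$. Hence
\[
\sum_{J\in\mathcal I}q_J\leq C\eps^{-\sigma(\sigma-1)}.
\]
If $J\notin\mathcal I$, then $a_J\geq c\,\eps^\sigma T^{2\sigma'-1}$. As $(2\sigma'-1)(\sigma-1)=\sigma+1$, this yields
\[
q_J\leq C\eps^{-\sigma(\sigma-1)}\Big(\frac{w_J}T\Big)^{\sigma+1}.
\]
These bounds form a geometric progression and $w_J\leq T$, so their sum is at most $C\eps^{-\sigma(\sigma-1)}$. The Claim is proved.

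\smallskip

To finish, note that $q_j=w_j^{1+\sigma}A(w_j)^{-\sigma(\sigma-1)/2}$, that $A$ is nondecreasing, and that $T<16w_{J_*}$. Therefore
\[
\int_{R_0}^Ts^\sigma A(s)^{-\frac{\sigma(\sigma-1)}2}ds\leq\sum_{j=0}^{J_*}\int_{w_j}^{16w_j}s^\sigma A(s)^{-\frac{\sigma(\sigma-1)}2}ds\leq C\sum_{j=0}^{J_*}q_j ,
\]
and \eqref{e:life} follows from the Claim. A global solution restricts to a solution on $[0,T)$ for every finite $T$, so it cannot exist under \eqref{e:crit}.
\end{proof}

It remains to verify the corollaries.

\begin{proof}[Proof of Corollary \ref{cor1}]
Since $k$ is integrable, $A(s)\leq Cs^{N-1}$. The integrand in \eqref{e:life} is then at least
\[
c\,s^{\sigma-\frac{(N-1)\sigma(\sigma-1)}2}=c\,s^{\frac{\gamma(N,\sigma)}2-1}.
\]
For $T\geq8R_0$, the integral is thus at least $c\,T^{\gamma(N,\sigma)/2}$ if $\sigma<\sigma_S(N)$, and at least $c\log(T/R_0)$ if $\sigma=\sigma_S(N)$. Theorem \ref{teo1} gives the result.
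\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $\rho$ solve $\rho''=\kappa\rho$, $\rho(0)=0$, $\rho'(0)=1$. The Laplacian comparison theorem (see \cite[Chapter 2]{PRS}) states that
\begin{equation}\label{e:comp}
\Delta r\leq(n-1)\frac{\rho'(r)}{\rho(r)}\qquad\text{weakly in } M\setminus\{x_0\}.
\end{equation}
Since $\rho$ is convex, $\rho(s)/s$ is nondecreasing. Also $(s\rho'-\rho)'=s\kappa\rho$. Hence
\[
\frac{\rho'(s)}{\rho(s)}-\frac1s=\frac1{s\rho(s)}\int_0^sy\,\kappa(y)\rho(y)\,dy\leq\frac1{s^2}\int_0^sy^2\kappa(y)\,dy\leq\int_0^\infty\frac{2y^2\kappa(y)}{y^2+s^2}\,dy=:k_0(s).
\]
The function $k_0$ is smooth and nonincreasing on $(0,\infty)$, and
\[
s\,k_0(s)\leq\int_0^\infty y\,\kappa(y)\,dy,\qquad\int_0^\infty k_0(s)\,ds=\pi\int_0^\infty y\,\kappa(y)\,dy .
\]
So Corollary \ref{cor1} applies with $N=n$ and $k=(n-1)k_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor3}]
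By \eqref{e:AE}, on each end the curvature is $O(|x|^{-2-\tau})$ and $r\leq C(1+|x|)$. Thus Corollary \ref{cor2} applies with $\kappa(s)=C(1+s)^{-2-\tau}$.
\end{proof}

\section{Examples}\label{ex}

The first two examples show that the range of exponents cannot be enlarged.

\begin{example}
The space $\R^n$ satisfies the hypotheses of Corollaries \ref{cor2} and \ref{cor3}. By statement b) in the Introduction, neither corollary holds with an exponent larger than $\sigma_S(n)$. In this case \eqref{e:life2} reduces to the known Euclidean upper bounds (see \cite{TW,ISW}).

On a particular manifold with $\Ric\geq0$, blow-up may persist beyond $\sigma_S(n)$. For instance, let $M=\R^N\times\Sigma$, with $\Sigma$ compact and $N\geq2$, and let $K=\{0\}\times\Sigma$. Then $\Delta r=(N-1)/r$, and Corollary \ref{cor1} applies up to $\sigma_S(N)>\sigma_S(n)$.
\end{example}

\begin{example}
Let $n\in\{3,4\}$, and let $g$ be a nontrapping metric on $\R^n$ that satisfies \eqref{e:AE} for all $\alpha$, with $\tau>2$. Wang and Yu \cite{WYu} proved that the equation $u_{tt}-\Delta_gu=|u|^\sigma$ has global solutions for small smooth compactly supported data when $\sigma_S(n)<\sigma<\frac{n+3}{n-1}$. Together with Corollary \ref{cor3}, this shows that the threshold between blow-up and global existence is $\sigma_S(n)$ on \emph{each} of these manifolds, and that it belongs to the blow-up range. We refer to \cite{MW} for global existence under weaker decay assumptions, and to \cite{W2} for lower bounds on the lifespan.
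\end{example}

The remaining examples involve a weight, or go beyond the curvature condition of Corollary \ref{cor2}.

\begin{example}
Consider the operator $\partial_i(g^{ij}\partial_j\,\cdot\,)$ on $\R^n$, where $(g^{ij})$ is the inverse of a smooth metric satisfying \eqref{e:AE}. It is the weighted Laplacian of $g$ for $f=\frac12\log\det(g_{ij})$. Since $|\nabla f|\leq C(1+r)^{-1-\tau}$, we have $\Delta r\leq\Delta_gr+C(1+r)^{-1-\tau}$ weakly. The proofs of Corollaries \ref{cor2} and \ref{cor3} then show that Corollary \ref{cor1} applies with $N=n$. So the exponential decay of the coefficients assumed in \cite{WY} can be replaced by any polynomial decay, in the sense of \eqref{e:AE}.
\end{example}

\begin{example}
Let $f\equiv0$ and $K=\{x_0\}$. Suppose that $\Ric\geq-(n-1)\kappa(r)g$ with $\kappa(s)=\frac{\beta(\beta-1)}{1+s^2}$ and $\beta\geq1$. For $\rho$ as in \eqref{e:comp}, the function $\beta s^{\beta-1}\rho-s^\beta\rho'$ vanishes at $0$, and its derivative is
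\[
\big(\beta(\beta-1)s^{-2}-\kappa\big)s^\beta\rho\geq0 .
\]
Hence $\Delta r\leq(n-1)\beta/r$. By Corollary \ref{cor1}, there is no global solution for $1<\sigma\leq\sigma_S(N)$, where $N=1+(n-1)\beta$.
\end{example}

\begin{example}
Let $\sigma=\sigma_S(n)$, and suppose that for some $\alpha\geq0$ and all large $r$
\[
\Delta r\leq\frac{n-1}r+\frac{\alpha}{r\log r}.
\]
Then $A(s)$ is a multiple of $s^{n-1}(\log s)^\alpha$, and \eqref{e:crit} holds if and only if $\alpha\leq\frac2{\sigma(\sigma-1)}$. Critical blow-up thus survives a logarithmic excess in the growth of the spheres. We do not know whether this bound on $\alpha$ is sharp.
\end{example}

\section{Derivative nonlinearities}\label{der}

The barrier $h$ of Section \ref{proofs} also applies to the inequality
\begin{equation}\label{e:gl}
u_{tt}-\Delta u\geq|u_t|^\sigma\qquad\text{in } M\times(0,T).
\end{equation}
In $\R^n$, blow-up occurs for $\sigma\leq1+\frac2{n-1}$, the exponent of the Glassey conjecture (see \cite{Z1}). On asymptotically Euclidean manifolds, global existence above this exponent is studied in \cite{W1}. Blow-up was obtained in \cite{LW2} for exponentially decaying perturbations of radial metrics.

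\begin{theorem}\label{teo2}
Assume \eqref{e:H}, with $u_1\not\equiv0$, and let $\sigma>1$. Let $u\in C^1([0,T);L^1(M,\mu))$ satisfy \eqref{e:supp}, with $u(0)=\eps u_0$, $u_t(0)=\eps u_1$ and $u_t\in L^\sigma_{\rm loc}(M\times[0,T))$. If \eqref{e:gl} holds in the sense of distributions, then
\[
\int_0^TA(t+R_0)^{-\frac{\sigma-1}2}dt\leq C\eps^{-(\sigma-1)} .
\]
\end{theorem}

\begin{proof}
Let $w=R_0$ and $\lambda=1/w$. Since $M$ is noncompact, there is a smooth $\phi>0$ with $\Delta\phi=\lambda^2\phi$. To obtain one, solve the Dirichlet problem with boundary value $1$ on an exhaustion of $M$, normalize the solutions at a point, and use the local Harnack inequality. We first show that
\begin{equation}\label{e:phi}
\int_{\{r\leq R\}}\phi\,d\mu\leq Ce^{\lambda R}A(R)^{1/2}\qquad\text{for } R\geq R_0 .
\end{equation}
Let $h$ be as in \eqref{e:barrier}, and set
\[
H:=h(r),\qquad\delta:=h(R),\qquad\Theta(y):=\min\{1,(2y/\delta-1)_+\},\qquad\Psi(y):=\int_0^y\Theta .
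\]
The functions $\Theta(H)$ and $\Psi(H)$ are Lipschitz and compactly supported. As $\Theta$ is nondecreasing,
\[
w^2\int_M\langle\nabla H,\nabla(\phi\,\Theta(H))\rangle\,d\mu\geq w^2\int_M\langle\nabla\Psi(H),\nabla\phi\rangle\,d\mu=-\int_M\Psi(H)\,\phi\,d\mu .
\]
Testing \eqref{e:barrier} with $\phi\,\Theta(H)$, we therefore get
\[
\int_M\big(H\Theta(H)-\Psi(H)\big)\phi\,d\mu\leq C_0\int_{B_{2w}}\phi\,d\mu .
\]
The function $y\Theta(y)-\Psi(y)$ is nonnegative, and it equals $\frac34\delta$ for $y\geq\delta$. Since $H\geq\delta$ on $\{r\leq R\}$, estimate \eqref{e:phi} follows from \eqref{e:hlow}.

The rest is a known ordinary differential argument (compare \cite{Z1,LW2}). Put
\[
E(t):=\int_Mu\,\phi\,d\mu,\qquad Q(t):=\int_M|u_t|^\sigma\phi\,d\mu,\qquad Z(t):=E'(0)+\int_0^te^{-\lambda s}Q(s)\,ds .
\]
By \eqref{e:supp} and \eqref{e:gl}, $E$ is of class $C^1$ and $E''-\lambda^2E\geq Q$ in the sense of distributions. Thus
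\[
\big(e^{-\lambda t}(E'+\lambda E)\big)'\geq e^{-\lambda t}Q,\qquad\big(e^{\lambda t}(E'-\lambda E)\big)'\geq0 .
\]
Since $E(0)\geq0$ and $E'(0)>0$, integration gives
\[
e^{-\lambda t}(E'+\lambda E)\geq Z+\lambda E(0),\qquad e^{-\lambda t}(E'-\lambda E)\geq-\lambda E(0).
\]
Adding these, we find $2e^{-\lambda t}E'\geq Z>0$. On the other hand, H\"older's inequality and \eqref{e:phi} yield
\[
|E'(t)|^\sigma\leq CQ(t)\,e^{(\sigma-1)\lambda t}A(t+R_0)^{\frac{\sigma-1}2}.
\]
Hence $Z'\geq c\,Z^\sigma A(t+R_0)^{-(\sigma-1)/2}$ a.e.\ in $(0,T)$. We divide by $Z^\sigma$, integrate, and use $Z(0)=\eps\int_Mu_1\phi\,d\mu$.
\end{proof}

\begin{corollary}
Let $M$ be as in Corollary \ref{cor2} or Corollary \ref{cor3}, and let $1<\sigma\leq1+\frac2{n-1}$. Then no solution of \eqref{e:gl} as in Theorem \ref{teo2} is global.
\end{corollary}

\begin{proof}
In both cases \eqref{e:H} holds with $A(s)\leq Cs^{n-1}$. So the integral in Theorem \ref{teo2} diverges as $T\to\infty$.
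\end{proof}

\end{document}
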